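\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Fqn}{{\mathbb F}_{q^n}}
\newcommand{\Fqt}{{\mathbb F}_{q^t}}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GaL}{\Gamma L}

\title{A short proof of the Smaldore--Zanella--Zullo theorem
on scattered quadrinomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $q$ be odd and $t>4$, with $q>3$ if $t$ is even and $q>5$ if $t$ is odd.
Smaldore, Zanella and Zullo showed that, for some $m\in\Fqt$, the quadrinomial
$\varphi_m=X^{q^{t-1}}+X^{q^{2t-1}}+m(X^q-X^{q^{t+1}})$ is scattered over
$\F_{q^{2t}}$ and nonequivalent to all scattered polynomials known before
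their work. We give a short, self-contained proof. By restricting an
equivalence to the subfield $\Fqt$ and then taking norms of coefficients,
we exclude the three earlier families together. The argument also applies
to $t=4$, and it gives explicit values: if $\gamma$ generates $\Fqt^*$, one
can take $m=\gamma$ for $t$ even and $m=-\gamma^2$ for $t$ odd.
\end{abstract}

\section{Introduction}

Throughout, $q$ is an odd prime power, $t\ge4$ is an integer, $n=2t$, and
$\N(x)=x^{(q^n-1)/(q-1)}$ is the norm from $\Fqn$ to $\Fq$.
We consider \emph{$q$-polynomials} $f=\sum_i f_iX^{q^i}\in\Fqn[X]$ modulo
$X^{q^n}-X$, and identify them with the $\Fq$-linear maps they induce on
$\Fqn$. The \emph{index} of a nonzero term $f_iX^{q^i}$ is $i$. It is defined
modulo $n$, and hence also modulo $t$.

A $q$-polynomial $f$ is \emph{scattered} if $xf(y)=yf(x)$, with
$x,y\in\Fqn^*$, forces $y/x\in\Fq$. Such polynomials describe the maximum
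scattered linear sets of $\PG(1,q^n)$, and they yield maximum rank distance
codes \cite{Sheekey}. Two $q$-polynomials $f$ and $g$ are \emph{equivalent}
if an element of $\GaL(2,q^n)$ maps the \emph{graph}
$U_f=\{(x,f(x))\colon x\in\Fqn\}$ onto $U_g$.

Before the work of Smaldore, Zanella and Zullo \cite{SZZ}, every scattered
polynomial known for $n>8$ was equivalent to one of the following, where
$\gcd(s,n)=1$:
\begin{itemize}
\item[$(i)$] the monomials $X^{q^s}$ of pseudoregulus type;
\item[$(ii)$] the Lunardon--Polverino binomials $X^{q^{n-s}}+\delta X^{q^s}$,
with $\N(\delta)\ne0,1$ \cite{LP,Sheekey};
\item[$(iii)$] the quadrinomials of \cite{BZZ,LMTZ,LZ,NSZ},
\[
X^{q^s}+X^{q^{s(t-1)}}+h^{1+q^s}X^{q^{s(t+1)}}
+h^{1-q^{s(2t-1)}}X^{q^{s(2t-1)}},
\]
with $h\in\Fqn$ and $h^{q^t+1}=-1$.
\end{itemize}
The main theorem of \cite{SZZ} (Theorem~4.7; we follow the numbering of the
arXiv version) concerns the polynomials
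\begin{equation}\label{e:phi}
\varphi_m=X^{q^{t-1}}+X^{q^{2t-1}}+m(X^q-X^{q^{t+1}}),\qquad m\in\Fqt^*,
\end{equation}
denoted there by $\varphi_{m,q}$. For $t>4$, with $q>3$ if $t$ is even and
$q>5$ if $t$ is odd, it asserts that some $\varphi_m$ is scattered and
equivalent to no polynomial in $(i)$, $(ii)$ or $(iii)$.

In \cite{SZZ}, scatteredness is obtained by an analysis of four cases.
Nonequivalence is treated separately for $(i)$, for $(ii)$, and for two parts
of $(iii)$. This takes four systems of ten coefficient equations, with further
variants depending on $s$, together with results from other sources on
idealizers and adjoints. A family containing both \eqref{e:phi} and $(iii)$
is studied in \cite{GGLT}, where scatteredness is again proved by cases.

The closest work to the present one is that of Giannoni \cite{G}. He
characterizes scatteredness for a class of subspaces which includes the graph
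of $\varphi_m$ up to equivalence, by splitting a determinant into two
components over $\Fqt$ \cite[Theorem~1.1]{G}. He also finds the least number
of terms of a polynomial representing such a subspace, by distinguishing two
kinds of coordinate changes and inverting the resulting projections
\cite[Lemma~4.1, Theorem~1.3]{G}. This excludes $(i)$ and $(ii)$. His test
for equivalence with other quadrinomials \cite[Proposition~4.5]{G} is for
even $t$, and does not separate $\varphi_m$ from $(iii)$.

In Section~\ref{s:scatt} we prove that $\varphi_m$ is scattered for suitable
$m$. The computation is Giannoni's determinant argument written out for
$\varphi_m$, and no novelty is claimed for it. Our simplification concerns
nonequivalence, which is the longer part of the known proof. In
Section~\ref{s:matrices} we restrict an equivalence to $\Fqt$, where
$\varphi_m$ is a monomial. The indices alone then show that the equivalence
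may be replaced by a rescaling of a polynomial \eqref{e:phi} or of its
inverse. In Section~\ref{s:noneq} one comparison of norms excludes $(i)$,
$(ii)$ and $(iii)$, whatever $s$, $h$ and the parity of $t$ may be. No system
of coefficient equations is solved, and no stabilizer, idealizer or adjoint is
needed. The outcome is Theorem~\ref{t:main}, which contains the theorem of
\cite{SZZ} and specifies $m$. The proofs rely only on basic facts about finite
fields.

\section{A family of scattered quadrinomials}\label{s:scatt}

As in \cite{LZ,SZZ}, let $W=\{x\in\Fqn\colon x^{q^t}=-x\}$. The subspaces
$\Fqt$ and $W$ are the two eigenspaces of the involutory automorphism
$x\mapsto x^{q^t}$, so $\Fqn=\Fqt\oplus W$. Each is mapped onto itself by
$x\mapsto x^q$. A product or quotient of two nonzero elements of $\Fqt\cup W$
lies in $W$ if exactly one of them does, and in $\Fqt$ otherwise.

Every element of $\Fqn$ is uniquely of the form $u^q+v$ with $u\in\Fqt$ and
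$v\in W$, and substitution in \eqref{e:phi} gives
\begin{equation}\label{e:action}
\varphi_m(u^q+v)=2(u+mv^q).
\end{equation}
Hence $\varphi_m$ is bijective, and its compositional inverse is
\begin{equation}\label{e:inverse}
\varphi_m^{-1}=\tfrac14\left(X^q+X^{q^{t+1}}
+m^{-q^{t-1}}(X^{q^{2t-1}}-X^{q^{t-1}})\right),
\end{equation}
because this polynomial maps $2u$ to $u^q$ and $2mv^q$ to $v$.

\begin{prop}\label{p:scatt}
Let $m\in\Fqt^*$. If $\N(m)\ne1$ and $m\ne w^{q+1}$ for all $w\in W$, then
$\varphi_m$ is scattered.
\end{prop}

\begin{proof}
Let $x=u_1^q+v_1$ and $y=u_2^q+v_2$ be nonzero, with $u_i\in\Fqt$ and
$v_i\in W$, and suppose that $x\varphi_m(y)-y\varphi_m(x)=0$.
Put $D=u_1v_2-u_2v_1$. By \eqref{e:action}, the equation reads
\[
\big[u_1^qu_2-u_1u_2^q+m(v_1v_2^q-v_1^qv_2)\big]+\big[mD^q-D\big]=0.
\]
The first bracket lies in $\Fqt$ and the second in $W$, so both vanish.
Taking norms in $mD^q=D$ gives $D=0$, since $\N(m)\ne1$. Thus
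$(u_2,v_2)=\rho(u_1,v_1)$, where $\rho$ equals $u_2/u_1$ or $v_2/v_1$ and so
lies in $\Fqt$. The vanishing of the first bracket becomes
\[
(\rho-\rho^q)(u_1^{q+1}-mv_1^{q+1})=0.
\]
If the second factor were zero, then $v_1\ne0$ because $x\neq0$, and
$m=(u_1/v_1)^{q+1}$ with $u_1/v_1\in W$, which is excluded.
Therefore $\rho\in\Fq$ and $y=\rho x$.
\end{proof}

\section{Matrices acting on the graph of $\varphi_m$}\label{s:matrices}

In each of the polynomials $(i)$, $(ii)$, $(iii)$, all indices are congruent
to $\pm s$ modulo $t$. This is all that the next result requires.
For even $t$ and scattered polynomials, its conclusion is known from the
uniqueness of the standard form of Longobardi and Zanella
\cite[Section~4]{LZ3}; see also the proof of \cite[Proposition~4.5]{G}.

\begin{prop}\label{p:rigid}
Let $s$ be an integer not divisible by $t$, and let $g\ne0$ be a
$q$-polynomial whose indices are all congruent to $\pm s$ modulo $t$.
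If $g$ is equivalent to $\varphi_m$, then
\[
g(\lambda X)=\mu\,\varphi_e\qquad\text{or}\qquad
g(\lambda X)=\mu\,\varphi_e^{-1},
\]
where $\lambda,\mu\in\Fqn^*$ and $e$ is the image of $m$ under an automorphism
of $\Fqn$.
\end{prop}

\begin{proof}
A field automorphism sending $m$ to $e$ maps the graph of $\varphi_m$ onto
that of $\varphi_e$. So for some such $e$ there is a matrix
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL(2,q^n)$
mapping $U_{\varphi_e}$ onto $U_g$. Hence
\begin{equation}\label{e:equiv}
g(ax)+g(b\varphi_e(x))=cx+d\varphi_e(x)\qquad\text{for all }x\in\Fqn.
\end{equation}

First take $x\in\Fqt$. Then $\varphi_e(x)=2x^{q^{t-1}}$, and \eqref{e:equiv}
becomes
\[
g(ax)+g(2bx^{q^{t-1}})=cx+2dx^{q^{t-1}}.
\]
On $\Fqt$ the map $x\mapsto x^{q^i}$ depends only on $i$ modulo $t$. These $t$
maps are linearly independent over $\Fqn$, since a nonzero polynomial of
degree at most $q^{t-1}$ cannot have $q^t$ roots. As $(c,d)\ne(0,0)$, at least
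one of the residues $0$ and $-1$ occurs as an index on the right. It must
then be among the residues $\pm s$, $-1\pm s$ available on the left. Since
$s\not\equiv0$, this forces $s\equiv\pm1\pmod t$.

Now return to $\Fqn$, and write \eqref{e:equiv} as the identity of
$q$-polynomials
\[
g(aX)-d\varphi_e=cX-g(b\varphi_e).
\]
Modulo $t$, the indices on the left lie in $\{1,-1\}$. Indices add under
composition, so those on the right lie in $\{0,2,-2\}$. For $t\ge4$ these sets
are disjoint, and therefore both sides are zero:
\[
g(aX)=d\varphi_e,\qquad g(bX)=c\varphi_e^{-1}.
\]
At least one of $a$, $b$ is nonzero, and the scalar on the right of the
corresponding equation is nonzero because $g\ne0$.
\end{proof}

\section{Nonequivalence with the three earlier families}\label{s:noneq}

The norm condition of Proposition~\ref{p:scatt} is already enough for
nonequivalence. We compare norms of coefficients, as is customary for
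Lunardon--Polverino binomials and twisted Gabidulin codes
(cf.\ \cite{LTZ,Sheekey}).

\begin{prop}\label{p:noneq}
If $m\in\Fqt^*$ and $\N(m)\ne1$, then $\varphi_m$ is equivalent to no
polynomial in $(i)$, $(ii)$ or $(iii)$.
\end{prop}

\begin{proof}
Suppose that $g=\sum_{i=0}^{n-1}g_iX^{q^i}$ belongs to one of these families
and is equivalent to $\varphi_m$. By Proposition~\ref{p:rigid},
$g(\lambda X)=\mu f$, where $f=\sum_{i=0}^{n-1}f_iX^{q^i}$ is $\varphi_e$ or
$\varphi_e^{-1}$. Here $\N(e)\ne1$, since the norm commutes with field
automorphisms. From $g_i\lambda^{q^i}=\mu f_i$ we get
\[
\N(g_i)=\N(\mu/\lambda)\N(f_i)\qquad\text{for all }i.
\]
By \eqref{e:phi} and \eqref{e:inverse}, in both cases $f$ has exactly four
terms and $\N(f_1/f_{n-1})=\N(e)\ne1$. So $g$ has exactly four nonzero
coefficients, and their norms are not all equal.

However, the polynomials in $(i)$ and $(ii)$ have at most two terms.
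In $(iii)$ all four coefficients have norm $1$: their norms are
$1,1,\N(h)^2,1$, and $\N(h)^2=\N(h^{q^t+1})=\N(-1)=1$.
\end{proof}

It remains to choose $m$.

\begin{thm}\label{t:main}
Let $q$ be odd, let $t\ge4$, and let $\gamma$ be a generator of $\Fqt^*$.
Assume that one of the following holds:
\begin{itemize}
\item $t$ is even, $q>3$ and $m=\gamma$;
\item $t$ is odd, $q>5$ and $m=-\gamma^2$.
\end{itemize}
Then
\[
\varphi_m=X^{q^{t-1}}+X^{q^{2t-1}}+m(X^q-X^{q^{t+1}})\in\F_{q^{2t}}[X]
\]
is scattered, and it is equivalent to no polynomial in $(i)$, $(ii)$ or
$(iii)$.
\end{thm}

\begin{proof}
By Propositions~\ref{p:scatt} and~\ref{p:noneq}, we need only check that
$\N(m)\ne1$ and that $m\ne w^{q+1}$ for every nonzero $w\in W$.

The element $\theta=\gamma^{(q^t-1)/(q-1)}$ has order $q-1$. Thus
$\N(\gamma)=\theta^2\ne1$ for $q>3$, and $\N(-\gamma^2)=\theta^4\ne1$ for
$q>5$.

Let $w\in W$, $w\ne0$. Then $w^2$ lies in $\Fqt$, while its square roots
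$\pm w$ do not. So $w^2=\gamma^j$ with $j$ odd, and
$w^{q+1}=\gamma^{j(q+1)/2}$. If $t$ is even, then $(q+1)/2>1$ divides $q^t-1$,
so $w^{q+1}$ does not generate $\Fqt^*$ and differs from $\gamma$. If $t$ is
odd, then $-\gamma^2=\gamma^{2+(q^t-1)/2}$. This exponent has the parity of
$(q-1)/2$, and $j(q+1)/2$ has the opposite parity. As $\gamma$ has even order,
$w^{q+1}\ne-\gamma^2$.
\end{proof}

\begin{rem}
Avoiding adjoints also removes a gap. In the arXiv version of \cite{SZZ}, the
members of $(iii)$ with $h\notin\Fqt$ are excluded through Proposition~4.4,
according to which a scattered $\varphi_m$ is never equivalent to its adjoint
\[
\varphi_m^\top=X^q+X^{q^{t+1}}+m^{q^{t-1}}(X^{q^{2t-1}}-X^{q^{t-1}}).
\]
That statement has exceptions. Let $q=9$, let $t$ be odd, and take $m\in\F_9$
with $m^2=-1$. Then $\N(m)=-1$ and $m$ is a square in $\F_9$, whereas
$w^{q+1}=(w^2)^5$ is a nonsquare in $\Fqt$ for every nonzero $w\in W$.
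So $\varphi_m$ is scattered by Proposition~\ref{p:scatt}. It is equivalent to
$\varphi_{m^3}=\varphi_{1/m}$, and for $z\in\Fqn^*$ with $z^q=-z$ one has
$\varphi_{1/m}(zX)=-(z/m)\varphi_m^\top$. Hence $\varphi_m$ is equivalent to
its adjoint. Proposition~\ref{p:noneq} shows that it is nevertheless
equivalent to no member of the three families.
\end{rem}

\end{document}
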